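\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\done}{$\blacksquare$\medskip}

\begin{document}

\begin{center}
\Large\textsc{Six Waves Identify the Direction of Spillover along Multiple Networks in a Nonparametric Panel Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\footnotesize\noindent\textsc{Abstract.} When the outcomes of linked units move together, a researcher wants to know whether there is spillover and which way it runs. We show that a short panel answers this question without any functional form. Each unit has its own arbitrary, time-homogeneous Markov transition law. These laws may depend in any way on the networks and the initial outcomes, and spillovers may run in both directions and differ in sign across links. We find an inequality among four histories of six waves which, for discrete outcomes, holds with equality exactly when there is no spillover in a given direction. A limiting version covers continuous outcomes. Five waves are not enough, and no number of waves is enough if feedback in the reverse direction is unrestricted. The inequality yields a binomial test that controls the familywise error rate in finite samples on every network. For discrete outcomes and $n$ links of bounded degree, the test detects effects of root mean square size $n^{-1/4}$, which is the minimax rate.\medskip

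\noindent\textsc{Key words.} Spillover Effects; Networks; Fixed Effects; Nonparametric Identification; Granger Causality; Latent Homophily; Exact Tests\medskip

\noindent\textsc{JEL Classification: C12, C14, C23, C31}\par}

\section{Introduction}

Economic units are often tied together by several networks, and influence can travel either way along a tie. Weak banks may keep failing firms alive, and failing firms may weaken their banks. Which of the two happens matters for policy. The evidence is typically one large network observed over a few periods.

Possnig, Rot\u{a}rescu, and Song (2022) study this question in a dynamic linear panel model, where units in a group share their slopes and differ through an intercept. A finding of spillover then depends on that specification. If units also differ in persistence, and similar units tend to be linked, a neighbor's past outcome can predict a unit's outcome without affecting it. Conversely, real spillovers can average to zero because their signs differ. One would like to know whether the direction of spillover is a feature of the data or of the functional form.

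In this paper, we let the fixed effect of a unit be its entire transition law. We assume that this law is of first order and does not change over time, that it involves only the unit and its observed neighbors, and that the shocks of different units are conditionally independent. We show that six waves then identify the presence of spillover, separately for each link direction. The number six does not depend on the network, the number of outcome values, or the distribution of the fixed effects.

The idea is easiest to see for an isolated pair with binary outcomes. Call one unit the receiver and the other the sender. Write $P(u;v)$ for the probability that their histories are $u$ and $v$. Then
\begin{equation}\label{intro}
P(000101;001110)+P(010001;011100)\ \ge\ P(001001;001110)+P(001001;011100).
\end{equation}
The gap between the two sides is a positive number times the \emph{square} of the sender's effect on the receiver's probability of moving from 0 to 1. The effect of the receiver on the sender enters only the positive factor. Since the gap is a square, averaging over unobserved types cannot cancel it.

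We prove three groups of results. First, we extend (\ref{intro}) to general outcomes and arbitrary networks. This identifies the direction of spillover, and also a weighted mean and variance of its strength (Theorems \ref{thm:law} and \ref{thm:id}). Second, six is the smallest number possible. With five waves, a population in which every sender affects its receiver can be observationally equivalent to one in which none does. The same is true for any number of waves if senders may respond to history in an unrestricted way (Theorem \ref{thm:nec}). Third, we give a test that is valid in finite samples on a single network (Theorem \ref{thm:fwer}). For discrete outcomes it attains the minimax rate, and it remains consistent with neighborhoods of logarithmic size, an order that cannot be improved in general (Theorem \ref{thm:power}).

Our model does not contain that of Possnig, Rot\u{a}rescu, and Song (2022), because we do not allow unobserved time effects. Some restriction on time variation is unavoidable here: a fixed effect that selects a different law at each date could encode the whole observed history.

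\medskip
\textbf{Literature Review}\medskip

Causality conditional on a latent individual effect goes back to Chamberlain (1982). Shalizi and Thomas (2011) showed that contagion and latent homophily are confounded in general. The work closest to ours is that of Ver Steeg and Galstyan (2011, 2013), who observed that time homogeneity restores testable restrictions. For binary pairs, they compute equalities and inequalities that hold without influence, and apply binomial tests to the equalities. They trace the equalities to the partial exchangeability of Diaconis and Freedman (1980), note that one-way and two-way influence preserve different symmetries, and suggest that such tests may be sufficient as the panel becomes long. A violation of their restrictions is evidence of influence, but they do not show that influence must produce a violation. Equality in (\ref{intro}) is a restriction of their kind. Our contribution is a family of restrictions that every spillover violates, whatever the reverse feedback, together with the exact panel length at which such a family exists.

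Removing fixed effects by comparing rearranged histories is due to Cox (1958) and Chamberlain (1985). Honor\'e and Kyriazidou (2000) match continuous covariates approximately. Honor\'e and Kyriazidou (2019) identify a logit vector autoregression with common slopes from four waves. We borrow the device of holding a neighborhood fixed from Besag (1974) and Graham (2016). Browning and Carro (2014) study binary Markov panels with fully heterogeneous transition probabilities. Chamberlain (2022) and Bonhomme, Dano, and Graham (2023) give other failures of identification under unrestricted feedback; see Bonhomme (2025) for a survey. For linear panels, Kuersteiner and Prucha (2020) develop a general theory with networks, and Boot and Juodis (2026) and Cai, Li, and Guo (2026) test for peer effects without network data.

Section 2 presents the model. Section 3 describes the procedure and states the results, and Section 4 concludes. All proofs are in the Supplemental Note.

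\section{Spillover along Multiple Large Networks}

\subsection{A Nonparametric Panel Model of Spillover along Networks}

There are $L$ observed directed networks on a finite set $N$ of units. Let $N_\ell(i)$ be the in-neighborhood of $i$ in network $\ell$, with $i\notin N_\ell(i)$. Define
\[
N(i)=\bigcup_{\ell=1}^L N_\ell(i),\qquad F(i)=\{i\}\cup N(i).
\]
A \emph{link} $e=(j\to i)$ is a pair with $j\in N(i)$. We call $j$ its \emph{sender} and $i$ its \emph{receiver}. We observe $y_t=(y_{i,t})_{i\in N}$ for $t=0,\dots,T$, so there are $T+1$ waves. Outcomes lie in a Borel set $\Y\subset\mathbf R$ with a reference measure $\nu$. When $\Y$ is finite or equal to $[0,1]$, $\nu$ is the uniform probability measure.

\begin{assumption}\label{as:markov}
Given $y_0,\dots,y_{t-1}$, the outcomes $y_{i,t}$ are independent across $i$. The conditional density of $y_{i,t}$ with respect to $\nu$ is $p_i(\,\cdot\mid y_{F(i),t-1})$, where $p_i$ is strictly positive and does not depend on $t$.
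\end{assumption}

The \emph{fixed effects} are the functions $(p_i)_{i\in N}$ together with the law of $y_0$. Probabilities are conditional on the networks and, unless stated otherwise, on the fixed effects. The networks may therefore be formed on the basis of the fixed effects in any way. The model covers
\[
y_{i,t}=g_i(y_{i,t-1},y_{N(i),t-1},\varepsilon_{i,t})
\]
with a different unknown function $g_i$ for each unit and independent shocks that are identically distributed over time, provided the transition densities are positive. The process need not be stationary. A predetermined covariate whose own law of motion satisfies Assumption \ref{as:markov} is treated as one more unit. We use a common outcome space only to save notation.

\subsection{Direction of Spillover Between Two Groups}

A link $j\to i$ is \emph{inactive} if $p_i$ does not depend on $y_{j,t-1}$, and \emph{active} otherwise. For a set $E$ of links, consider
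\[
H_{0,E}:\ \text{every link in $E$ is inactive.}
\]
This hypothesis places no restriction on links outside $E$. With banks and firms, we take $E_{FB}$ to be the links from firms to banks and $E_{BF}$ to be the links from banks to firms. To study network $\ell$, we take the links that belong to that network alone.

If the sample consists of many small isolated groups, no network data are needed, since we may link every pair within a group. Groups of size two give the classical panel problem of whether one variable Granger causes another conditional on unobserved heterogeneity.

\section{Identification and Inference}

\subsection{Matched Links}

We use only the dates $0,\dots,5$. Fix finitely many disjoint subsets of $\Y$, called \emph{cells}, each of positive finite measure. Choose a representative point in each cell, and denote the cell and the point by the same letter. If $\Y$ is finite, the cells are its points. A unit is \emph{still} if its outcome remains in one cell at all six dates.

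The \emph{neighborhood} of $e=(j\to i)$ is
\[
V_e=\bigcup\big\{F(k): F(k)\cap\{i,j\}\ne\varnothing\big\},\qquad r_e=|V_e|.
\]
It consists of $i$ and $j$, the units they may influence, and the in-neighbors of all of these. We say that $e$ is \emph{matched} if every unit in $V_e\setminus\{i,j\}$ is still and, for some cells $a\ne b$ and $c\ne d$, the pair follows one of these four patterns:

\begin{center}
\begin{tabular}{ccc}
\toprule
$(\xi_e,\xi_e')$ & Receiver, $t=0,\dots,5$ & Sender, $t=0,\dots,5$\\
\midrule
$(+1,+1)$ & $a\ a\ a\ b\ a\ b$ & $c\ c\ d\ d\ d\ c$\\
$(-1,+1)$ & $a\ a\ b\ a\ a\ b$ & $c\ c\ d\ d\ d\ c$\\
$(+1,-1)$ & $a\ a\ b\ a\ a\ b$ & $c\ d\ d\ d\ c\ c$\\
$(-1,-1)$ & $a\ b\ a\ a\ a\ b$ & $c\ d\ d\ d\ c\ c$\\
\bottomrule
\end{tabular}
\end{center}

In each pattern the receiver moves from $a$ to $b$ twice. The sign $\xi_e$ is $+1$ if the sender was at $d$ just before the first move, and $-1$ if it was at $c$. The sign $\xi_e'$ records the same for the second move. Let $\M$ be the set of matched links. Put $Z_e=\xi_e\xi_e'$ for $e\in\M$, and $Z_e=0$ otherwise.

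The \emph{label} of a matched link is $(a,b,c,d,z)$, where $z$ lists the cells of the other units in $V_e$. Writing the arguments of $p_i$ in the order receiver, sender, others, define
\begin{equation}\label{theta}
\begin{aligned}
w_{+1}&=p_i(b\mid a,d,z)\,p_i(a\mid a,c,z),\\
w_{-1}&=p_i(a\mid a,d,z)\,p_i(b\mid a,c,z),
\end{aligned}
\qquad\quad
\theta_e=\frac{w_{+1}-w_{-1}}{w_{+1}+w_{-1}}.
\end{equation}
The ratio $w_{+1}/w_{-1}$ is the factor by which moving the sender from $c$ to $d$ changes the receiver's odds of $b$ against $a$. Thus $\theta_e$ is Yule's $Q$ for the spillover, and it is zero on an inactive link. In a Gaussian linear model with link-specific slopes $\beta_{ij}$ and error variances $\sigma_i^2$,
\[
\theta_e=\tanh\left(\frac{\beta_{ij}(b-a)(d-c)}{2\sigma_i^2}\right).
\]

\subsection{Inference on the Direction of Spillover}\label{sec:test}

Let $\omega\ge0$ be the bound on variation within cells in Assumption \ref{as:cells} below. For finite $\Y$, it is zero. Let $E_1,\dots,E_m$ be disjoint sets of links.\medskip

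\textbf{Step 1:} For each of these sets $E$, count the number $M_E$ of its matched links and the number $A_E$ of those with $\xi_e=\xi_e'$.\medskip

\textbf{Step 2:} With $\tau_E=\min\{1,5\omega\max_{e\in E}r_e\}$, compute
\[
\hat p_E=P\big\{\mathrm{Binomial}\big(M_E,(1+\tau_E)/2\big)\ge A_E\big\},
\]
treating $M_E$ and $A_E$ as constants.\medskip

\textbf{Step 3:} Order the $p$-values as $\hat p_{(1)}\le\dots\le\hat p_{(m)}$. Reject the corresponding hypotheses in turn as long as $\hat p_{(h)}\le1-(1-\alpha)^{1/(m-h+1)}$.\medskip

Step 3 is the step-down rule of Holm (1979) for independent tests. For $m=2$, it has the same nominal levels as the rule of Possnig, Rot\u{a}rescu, and Song (2022). The familywise error rate (FWER) is the probability of rejecting at least one true hypothesis.

\subsection{Identification and Finite Sample Theory}

The first assumption controls the error from grouping outcomes into cells.

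\begin{assumption}\label{as:cells}
For every $k\in N$, the function $\log p_k$ changes by at most $\omega$ when each of its arguments moves within a cell.
\end{assumption}

For finite $\Y$ this is no restriction. For continuous outcomes the researcher must supply $\omega$, for instance from a Lipschitz bound.

The second assumption is used for power and for identification with continuous outcomes. The validity of the test does not require it.

\begin{assumption}\label{as:bounds}
(i) For some $\eta\in(0,1)$, every $p_i$ takes values in $[\eta,1/\eta]$. The initial outcomes $y_{i,0}$ are independent, with densities in $[\eta,1/\eta]$.

(ii) Either $\Y$ has $J$ points and $\omega=0$, or the following holds: $\Y=[0,1]$, each $\log p_i$ is $\lambda$-Lipschitz in the maximum norm, the cells are $J$ intervals of equal length, and $\omega=\lambda/J$.
\end{assumption}

The condition on $y_0$ is mild. If the process ran for one period before it was observed, the condition holds given $y_{-1}$, whose distribution is unrestricted.

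Our first result is the source of all the positive ones. Let $\Sk$ be the $\sigma$-field generated by $y_0$, the set $\M$, the labels of the matched links, and the outcomes at dates $0,\dots,5$ of all units that are not endpoints of matched links.

\begin{theorem}\label{thm:law}
Suppose that Assumptions \ref{as:markov} and \ref{as:cells} hold. Given $\Sk$, the pairs $(\xi_e,\xi_e')$, $e\in\M$, are independent. If $\omega=0$, then $\xi_e$ and $\xi_e'$ are also conditionally independent of each other, each with mean $\theta_e$. In general, for $e\in\M$,
\[
\max\Big\{\big|\E[\xi_e\mid\Sk]-\theta_e\big|,\ \big|\E[\xi_e'\mid\Sk]-\theta_e\big|,\ \big|\E[Z_e\mid\Sk]-\theta_e^2\big|\Big\}\le5r_e\omega.
\]
\end{theorem}

A matched link therefore supplies two tosses of a coin whose bias is that link's spillover. Over any $M\ge1$ matched links selected using $\Sk$, the averages of $\xi_e$ and $Z_e$ estimate the averages of $\theta_e$ and $\theta_e^2$. By Hoeffding's inequality, each error is at most $5\omega\max_er_e+\sqrt{2\log(2/\alpha)/M}$ with conditional probability at least $1-\alpha$. Multiplying $\xi_e$ by the sign of $(b-a)(d-c)$ orients it, so that a positive mean indicates positive spillover. These averages concern matched links, in the same way that fixed effects estimands usually concern movers.

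\begin{theorem}\label{thm:id}
Let the fixed effects be random with an arbitrary distribution, and let Assumption \ref{as:markov} hold conditionally on them. Let $e$ be any link, and let expectations also average over the fixed effects.

(i) Suppose that $\Y$ is finite and that, given the fixed effects, $y_0$ has full support. Then $\E Z_e\ge0$, with equality if and only if $e$ is inactive almost surely.

(ii) Suppose that $\Y=[0,1]$ and that Assumption \ref{as:bounds} holds with nonrandom $\eta$ and $\lambda$. As $J\to\infty$, the sequence $J^{5r_e-2}\E Z_e$ tends to zero if $e$ is inactive almost surely, and has a positive lower limit otherwise.
\end{theorem}

Hence the law of six waves determines which links are active with positive probability. No rank, completeness, or sign condition is involved. The next theorem shows that both the number of waves and a restriction on the reverse direction are needed.

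\begin{theorem}\label{thm:nec}
Let $\Y=\{0,1\}$. Take any collection of disjoint pairs that are linked in both directions, and let $E$ contain one link from each pair. Consider either of the following cases.

(i) $T\le4$, and Assumption \ref{as:markov} holds.

(ii) $T$ is arbitrary. Assumption \ref{as:markov} holds, except that the transition probabilities of a sender in $E$ may depend on the date and on the past history of its pair.

Then there are two finitely supported distributions of the fixed effects that generate the same law of $(y_0,\dots,y_T)$. Under the first, every link in $E$ is inactive. Under the second, every link in $E$ is active. Under both, all initial and transition probabilities are positive.
\end{theorem}

The construction draws the pairs independently from distributions that do not depend on their number. In these cases, therefore, no test has power above its size against all alternatives, however large the network. Part (ii) gives a precise reason to model both directions together: it is the stability of the reverse response that makes the forward response identifiable.

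We now turn to the test of Section \ref{sec:test}.

\begin{theorem}\label{thm:fwer}
Suppose that Assumptions \ref{as:markov} and \ref{as:cells} hold. Then $\mathsf{FWER}\le\alpha$ for every sample size, every collection of networks, and all fixed effects.
\end{theorem}

To describe power, we measure the effect of a link $e=(j\to i)$, and the average effect over $E$, by
\[
\delta_e^2=\int\big(p_i(b\mid a,d,z)-p_i(b\mid a,c,z)\big)^2,\qquad\delta_E^2=\frac1{|E|}\sum_{e\in E}\delta_e^2.
\]
The integral is over all arguments with respect to $\nu$. The average $\delta_E^2$ is unweighted and includes links that are not matched. Let $r$ be the largest $r_e$ over all links in the networks.

\begin{theorem}\label{thm:power}
(i) Suppose that Assumptions \ref{as:markov} and \ref{as:bounds} hold. If $\Y=[0,1]$, suppose also that $r_e$ is constant on $E$. For $\alpha,\epsilon\in(0,1)$, there is a constant $C$, depending only on $(\eta,\alpha,\epsilon)$, such that $P\{\hat p_E\le\alpha\}\ge1-\epsilon$ whenever
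\[
\delta_E^2\ge C^r\left(\frac{J^{5r}}{\sqrt{|E|}}+\omega\right).
\]

In (ii) and (iii), let $\Y=\{0,1\}$, let $T\ge1$, and take any level $\alpha$ test of $H_{0,E}$ based on $y_0,\dots,y_T$. The alternatives satisfy Assumptions \ref{as:markov} and \ref{as:bounds} with $\eta=1/2$.

(ii) For every $\kappa\in(0,1/4]$, there is an alternative with $\delta_E^2\ge2\kappa/(rT\sqrt{|E|})$ at which the power is at most $\alpha+\kappa/2$.

(iii) If every receiver in $E$ has at least $D$ in-neighbors, there is an alternative with $\delta_E^2\ge1/8$ at which the power is at most $\alpha+(8+|E|T^2)2^{-D}$.
\end{theorem}

For finite $\Y$ and bounded $r$, the test detects $\delta_E$ of order $|E|^{-1/4}$. By (ii), no test improves on this rate with any fixed number of waves, even for binary outcomes. The test is consistent against $\delta_E$ bounded away from zero when $r$ is at most a small multiple of $\log|E|$. On a union of complete bipartite blocks with $D$ units on each side, we have $r=2D$, so (iii) shows that the logarithmic order is sharp there. Matches are rare in large neighborhoods, but (iii) shows that an exponential cost in the degree belongs to the problem itself.

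For continuous outcomes and bounded $r$, taking $J\asymp|E|^{1/(10r+2)}$ gives a consistent test. We do not claim that its rate is optimal. If $r_e$ varies over $E$, one splits $E$ according to $r_e$ and tests the parts in Step 3.

\section{Conclusion}

In a time-homogeneous Markov panel, the direction of spillover can be learned without linearity, common coefficients, or restrictions on homophily. Six waves suffice and five do not. The same four histories that give identification also give a finite sample test, which is rate optimal for discrete outcomes on networks of bounded degree.

Our results require the observed networks to contain all channels of influence, and they are informative mainly when neighborhoods are small. We leave open how far they extend to longer lags and to restricted forms of time effects.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
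Besag, J. (1974): ``Spatial Interaction and the Statistical Analysis of Lattice Systems,'' \emph{Journal of the Royal Statistical Society B}, 36, 192--236.

Bonhomme, S. (2025): ``Back to Feedback: Dynamics and Heterogeneity in Panel Data,'' arXiv:2512.17576.

Bonhomme, S., K. Dano, and B. S. Graham (2023): ``Identification in a Binary Choice Panel Data Model with a Predetermined Covariate,'' \emph{SERIEs}, 14, 315--351.

Boot, T., and A. Juodis (2026): ``Testing for Peer Effects in Short Panels without Identifying the Network Structure,'' arXiv:2610.31106.

Browning, M., and J. M. Carro (2014): ``Dynamic Binary Outcome Models with Maximal Heterogeneity,'' \emph{Journal of Econometrics}, 178, 805--823.

Cai, L., W. Li, and X. Guo (2026): ``Testing for Peer Effects in Heteroskedastic Fixed-Effects Panels,'' arXiv:2610.20045.

Chamberlain, G. (1982): ``The General Equivalence of Granger and Sims Causality,'' \emph{Econometrica}, 50, 569--581.

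Chamberlain, G. (1985): ``Heterogeneity, Omitted Variable Bias, and Duration Dependence,'' in \emph{Longitudinal Analysis of Labor Market Data}, Cambridge University Press, 3--38.

Chamberlain, G. (2022): ``Feedback in Panel Data Models,'' \emph{Journal of Econometrics}, 226, 4--20.

Cox, D. R. (1958): ``The Regression Analysis of Binary Sequences,'' \emph{Journal of the Royal Statistical Society B}, 20, 215--242.

Diaconis, P., and D. Freedman (1980): ``De Finetti's Theorem for Markov Chains,'' \emph{Annals of Probability}, 8, 115--130.

Graham, B. S. (2016): ``Homophily and Transitivity in Dynamic Network Formation,'' NBER Working Paper 22186.

Holm, S. (1979): ``A Simple Sequentially Rejective Multiple Test Procedure,'' \emph{Scandinavian Journal of Statistics}, 6, 65--70.

Honor\'e, B. E., and E. Kyriazidou (2000): ``Panel Data Discrete Choice Models with Lagged Dependent Variables,'' \emph{Econometrica}, 68, 839--874.

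Honor\'e, B. E., and E. Kyriazidou (2019): ``Panel Vector Autoregressions with Binary Data,'' in \emph{Panel Data Econometrics: Theory}, Elsevier, 197--223.

Ingster, Y. I., and I. A. Suslina (2003): \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}, Springer.

Kuersteiner, G. M., and I. R. Prucha (2020): ``Dynamic Spatial Panel Models: Networks, Common Shocks, and Sequential Exogeneity,'' \emph{Econometrica}, 88, 2109--2146.

Possnig, C., A. Rot\u{a}rescu, and K. Song (2022): ``Estimating Dynamic Spillover Effects along Multiple Networks in a Linear Panel Model,'' arXiv:2211.08995.

Rockafellar, R. T. (1970): \emph{Convex Analysis}, Princeton University Press.

Shalizi, C. R., and A. C. Thomas (2011): ``Homophily and Contagion Are Generically Confounded in Observational Social Network Studies,'' \emph{Sociological Methods and Research}, 40, 211--239.

Ver Steeg, G., and A. Galstyan (2011): ``A Sequence of Relaxations Constraining Hidden Variable Models,'' arXiv:1106.1636.

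Ver Steeg, G., and A. Galstyan (2013): ``Statistical Tests for Contagion in Observational Social Network Studies,'' \emph{Proceedings of AISTATS}, arXiv:1211.4889.
\par}

\newpage
\begin{center}
\Large\textsc{Supplemental Note to ``Six Waves Identify the Direction of Spillover along Multiple Networks in a Nonparametric Panel Model''}
\end{center}
\appendix

\section{Mathematical Proofs}

We prove Theorems \ref{thm:law}--\ref{thm:power} in order. The first lemma shows that matched links do not interfere with one another.

\begin{lemma}\label{lem:sep}
(i) If $e$ and $e'$ are distinct matched links, then no endpoint of $e'$ lies in $V_e$. In particular, each $F(k)$ contains endpoints of at most one matched link.

(ii) Replace the history of each matched pair by any history that follows one of the four patterns with the same cells $a,b,c,d$. Then $\M$ and the labels do not change.
\end{lemma}

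\pf (i) Let $e=(j\to i)$. The only units of $V_e$ that are not still are $i$ and $j$. Neither endpoint of $e'$ is still. So if one endpoint of $e'$ lies in $V_e$, it is $i$ or $j$. Both endpoints of $e'$ belong to $F(k)$ for its receiver $k$, so the other endpoint also lies in $V_e$ and is also $i$ or $j$. Hence $e'=(i\to j)$. This is impossible, because a matched sender ends in the cell where it began and a matched receiver does not.

(ii) By (i), the replacement is well defined, and every link in $\M$ stays matched with the same label. Suppose that $e'\notin\M$ is matched after the replacement. Applying (i) to the new histories, $V_{e'}$ contains no endpoint of a link in $\M$. So the histories on $V_{e'}$ did not change, and $e'$ was already matched, a contradiction. \done

\noindent\textbf{Proof of Theorem \ref{thm:law}:} Given $y_0$, the density of $(y_1,\dots,y_5)$ is
\[
\prod_{k\in N}\prod_{t=1}^5p_k(y_{k,t}\mid y_{F(k),t-1}).
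\]
By Lemma \ref{lem:sep}(ii), conditioning on $\Sk$ restricts the histories of the matched pairs to a product set. For each pair, the restriction is to a union of four rectangles, one for each pattern. By Lemma \ref{lem:sep}(i), each factor of the density involves at most one matched pair. The pairs are therefore conditionally independent.

Fix $e=(j\to i)\in\M$. The conditional probability of a pattern is proportional to the integral over its rectangle of
\begin{equation}\label{local}
\prod_{k:\,F(k)\cap\{i,j\}\ne\varnothing}\ \prod_{t=1}^5p_k(y_{k,t}\mid y_{F(k),t-1}).
\end{equation}
The four rectangles have the same measure. Indeed, over dates $1,\dots,5$, every pattern has three $a$'s, two $b$'s, two $c$'s, and three $d$'s. The product (\ref{local}) has at most $5r_e$ factors, and all of their arguments are outcomes of units in $V_e$. Replacing each argument by the representative of its cell thus changes the logarithm of (\ref{local}) by at most $5r_e\omega$.

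We evaluate (\ref{local}) at the representatives, suppressing $z$. In every pattern, over dates $0,\dots,4$, the pair is twice at $(a,c)$, twice at $(a,d)$, and once at $(b,d)$. A unit $k\notin\{i,j\}$ in (\ref{local}) is still, and so are its in-neighbors other than $i$ and $j$. Its contribution is therefore the same in all patterns. Reading from the table, the sender contributes
\[
p_j(c\mid a,c)\,p_j(d\mid a,c)\,p_j(c\mid a,d)\,p_j(d\mid a,d)\,p_j(d\mid b,d)
\]
in every pattern, where we list the receiver's lagged outcome first. The receiver contributes $p_i(a\mid b,d)\,w_\xi w_{\xi'}$ in pattern $(\xi,\xi')$. Hence
\[
P\{(\xi_e,\xi_e')=(\xi,\xi')\mid\Sk\}\propto w_\xi w_{\xi'}\exp(u_{\xi,\xi'}),\qquad|u_{\xi,\xi'}|\le5r_e\omega.
\]
If the $u$'s are zero, the two signs are independent with mean $\theta_e$, and their product has mean $\theta_e^2$. In general, the $u$'s change the log odds of any nontrivial event by at most $10r_e\omega$. A sign with log odds $x$ has mean $\tanh(x/2)$, which is $\frac12$-Lipschitz in $x$. This gives the three bounds. \done

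\begin{lemma}\label{lem:mom}
Suppose that Assumptions \ref{as:markov} and \ref{as:bounds} hold. Then $P\{e\in\M\}\le4J^{2-5r_e}\eta^{-6r_e}$, and for any $\tau\ge5r_e\omega$,
\[
\E\big[Z_e-\tau|Z_e|\big]\ge4J^{2-5r_e}\left(\frac{\eta^{6r_e+8}}{16}\,\delta_e^2-(4\omega+2\tau)\eta^{-6r_e}\right).
\]
\end{lemma}

\pf A label and a pattern prescribe the cells of $r_e$ units at six dates. By conditioning on the past at each date, this event has probability between $(\eta/J)^{6r_e}$ and $(\eta J)^{-6r_e}$. There are four patterns and at most $J^{r_e+2}$ labels, which gives the first bound.

Let $\overline{\theta^2}$ be the average of $\theta_e^2$ over all $J^{r_e+2}$ tuples of representatives $(a,b,c,d,z)$. The tuples with $a=b$ or $c=d$, which are not labels, contribute zero. By Theorem \ref{thm:law},
\begin{equation}\label{mom}
\E\big[Z_e-\tau|Z_e|\big]\ge4J^{2-5r_e}\eta^{6r_e}\,\overline{\theta^2}-2\tau P\{e\in\M\}.
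\end{equation}
Now regard (\ref{theta}) as a function of arbitrary points. Moving the points within their cells changes $\log(w_{+1}/w_{-1})$ by at most $4\omega$, and so changes $\theta_e^2$ by at most $4\omega$. Hence $\overline{\theta^2}\ge\int\theta_e^2-4\omega$.

Fix $(a,c,d,z)$. Put $f=p_i(\cdot\mid a,d,z)$, $g=p_i(\cdot\mid a,c,z)$, and $h(b)=f(b)g(a)-f(a)g(b)$. Since $\int h\,d\nu=g(a)-f(a)$,
\[
g(a)\big(f(b)-g(b)\big)=h(b)-g(b)\int h\,d\nu.
\]
Taking $L^2(\nu)$ norms in $b$ gives $\eta\|f-g\|\le2\|h\|/\eta$. Also, $|h|=(w_{+1}+w_{-1})|\theta_e|\le2|\theta_e|/\eta^2$. Therefore $\|f-g\|\le4\|\theta_e\|/\eta^4$, and integrating over $(a,c,d,z)$ gives $\int\theta_e^2\ge\eta^8\delta_e^2/16$. Substitution in (\ref{mom}) completes the proof. \done

\noindent\textbf{Proof of Theorem \ref{thm:id}:} (i) Given the fixed effects, Theorem \ref{thm:law} shows that the mean of $Z_e$ is a sum over labels of $\theta_e^2$ times the probability of being matched with that label. All these probabilities are positive. So the mean is nonnegative, and it is zero exactly when
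\[
\frac{p_i(b\mid a,d,z)}{p_i(a\mid a,d,z)}=\frac{p_i(b\mid a,c,z)}{p_i(a\mid a,c,z)}\quad\text{for all }a,b,c,d,z.
\]
Proportional densities are equal, so this says that $e$ is inactive. Now average over the fixed effects.

(ii) If $e$ is inactive almost surely, Theorem \ref{thm:law} and Lemma \ref{lem:mom} give $J^{5r_e-2}|\E Z_e|\le20r_e\eta^{-6r_e}\lambda/J\to0$. Otherwise $\E\delta_e^2>0$, because $p_i$ is continuous. Lemma \ref{lem:mom} with $\tau=5r_e\omega$ then gives $\liminf J^{5r_e-2}\E Z_e\ge\eta^{6r_e+8}\E\delta_e^2/4>0$. \done

For Theorem \ref{thm:nec}, we study one binary pair with receiver $y$ and sender $x$. Let $\mathsf P$ be the state with $y=0$ and $x=0$, and $\mathsf Q$ the state with $y=0$ and $x=1$. Let $\mathsf R$ stand for either state with $y=1$. Given the current state, the next values $x'$ and $y'$ are independent, with the following probabilities:
\begin{equation}\label{fam}
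\begin{array}{lll}
\text{from }\mathsf P:&P\{x'=1\}=\mu,&P\{y'=0\}=\beta,\\
\text{from }\mathsf Q:&P\{x'=0\}=\rho,&P\{y'=0\}=\gamma,\\
\text{from }\mathsf R:&P\{x'=1\}=g,&P\{y'=0\}=h.
\end{array}
\end{equation}
The link from $x$ to $y$ is inactive exactly when $\Delta=\beta-\gamma$ is zero.

\begin{lemma}\label{lem:four}
Fix an initial state. Let $f$ be a linear combination of the probabilities of the paths with four transitions under (\ref{fam}), regarded as a polynomial in the six parameters. If $\Delta^2$ divides $f$, then $f=0$.
\end{lemma}

\pf Call the states at dates $0,\dots,3$ the \emph{departures} of a path. A \emph{spell} is a maximal run of consecutive departures from $\{\mathsf P,\mathsf Q\}$. The transitions into $\{\mathsf P,\mathsf Q\}$ have probabilities
\[
\mathsf{PP}:(1-\mu)\beta,\quad\mathsf{PQ}:\mu\beta,\quad\mathsf{QQ}:(1-\rho)\gamma,\quad\mathsf{QP}:\rho\gamma,\quad\mathsf{RP}:(1-g)h,\quad\mathsf{RQ}:gh.
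\]
The degree of a path probability in any one parameter is at most the number of departures from the corresponding state. Relabeling the sender's values exchanges $\mathsf P$ with $\mathsf Q$, $(\mu,\beta)$ with $(\rho,\gamma)$, and $g$ with $1-g$. We may thus assume that the initial state is $\mathsf P$ or $\mathsf R$. Each coefficient of $f$ as a polynomial in $h$ is divisible by $\Delta^2$, and we show that each is zero.\medskip

\textbf{Step 1: The constant term.} Let $f_0$ be $f$ at $h=0$, so that the pair never leaves $\mathsf R$. If the initial state is $\mathsf R$, then $f_0$ is free of $\beta$ and $\gamma$, and hence is zero. If it is $\mathsf P$, then every contributing path has one spell. Fix $g$ and put
\[
u=(1-\mu)\beta,\qquad w=(1-\rho)\gamma,\qquad v=\mu\beta\rho\gamma,\qquad q=\mu\beta.
\]
The probability of a spell is a monomial in $(u,v,w)$ times a final factor. If the last departure is $\mathsf P$, this factor lies in the span of $1,\mu,\beta,\mu\beta$. If it is $\mathsf Q$, the factor lies in the span of $q,q\rho,q\gamma,q\rho\gamma$. Since $\beta=u+q$, $q\gamma=qw+v$, and $q\rho\gamma=v$, we have
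\[
f_0=B_1+B_2q+B_3\mu+B_4q\rho
\]
for polynomials $B_1,\dots,B_4$ in $(u,v,w)$. In the coordinates $(u,v,w,q)$,
\[
\mu=\frac q{u+q},\qquad\rho=\frac v{wq+v},\qquad\gamma=w+\frac vq,\qquad\Delta=\frac{q^2+(u-w)q-v}q.
\]
Fix $u,v,w>0$ with $v\ne uw$. Then $(u+q)(wq+v)f_0$ is a polynomial in $q$ of degree at most three. The function $\Delta$ has two distinct real zeros, and neither equals $0$, $-u$, or $-v/w$. Because $\Delta^2$ divides $f_0$, our polynomial has a double zero at both, and so vanishes identically. Thus $f_0$ is zero on an open set, and $f_0=0$.\medskip

For the remaining steps, let $\Phi$ be the coefficient of a positive power of $h$. It is a linear combination of path probabilities with the factors $h$ and $1-h$ removed. Each of these paths has a departure from $\mathsf R$, and so has at most three departures from $\{\mathsf P,\mathsf Q\}$. In particular, the coefficient of $\beta^3$ in $\Phi$ is free of $\rho$.\medskip

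\textbf{Step 2: $\Phi$ vanishes at $g=0$.} When $g=0$, every spell begins at $\mathsf P$. So $\Phi$ has degree at most two in $\gamma$, and $\Phi=\Delta^2G$, where $G$ is the coefficient of $\gamma^2$. Only the spell $\mathsf{PQQ}$ contributes to $G$. Hence $G=\beta(1-\rho)G_1(\mu,\rho)$ for some polynomial $G_1$. The coefficient of $\beta^3$ in $\Phi$ is then $(1-\rho)G_1$. It is free of $\rho$, so $G_1=0$.\medskip

\textbf{Step 3: $\Phi$ vanishes at $g=1$.} For the initial state $\mathsf R$, this follows from Step 2 by relabeling. Let the initial state be $\mathsf P$. When $g=1$, every spell after the first begins at $\mathsf Q$. Again $\Phi=\Delta^2G$, where $G$ is the coefficient of $\gamma^2$. Separating spells by bars, the contributions to $G$ come from $\mathsf{PQQ}$, $\mathsf{PQ|Q}$, and $\mathsf{P|QQ}$, since $\mathsf{P|Q|Q}$ would need five departures. Hence
\[
G=\mu\beta\,G_1(\rho)+(1-\beta)(1-\rho)\,G_2(\mu,\rho).
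\]
At $\gamma=0$, we have $\Phi=\beta^2G$. Also, at $\gamma=0$ a second departure from $\mathsf P$ requires the transition $\mathsf{PP}$, which carries the factor $1-\mu$. So $1-\mu$ divides $G$. Setting $\mu=\beta=1$ gives $G_1=0$. The coefficient of $\beta^3$ in $\Phi$ is now $-(1-\rho)G_2$. It is free of $\rho$, so $G_2=0$.\medskip

\textbf{Step 4: $\Phi=0$.} Suppose not. By Steps 2 and 3, $g(1-g)$ divides $\Phi$, so $\Phi$ has degree at least two in $g$. Its leading coefficient in $g$ is a nonzero multiple of $\Delta^2$. This coefficient comes from paths with at least two departures from $\mathsf R$, and hence at most two from $\{\mathsf P,\mathsf Q\}$. If the initial state is $\mathsf P$, the coefficient has degree at most one in $\gamma$, which is impossible.

If the initial state is $\mathsf R$, the degree in $g$ is exactly two, because a higher degree leaves at most one departure from $\{\mathsf P,\mathsf Q\}$. Thus $\Phi=g(1-g)\Delta^2G$, with $G$ free of $g$, $\beta$, and $\gamma$. Here $-G$ is the coefficient of $g^2\beta^2$, which is free of $\rho$. It is also the coefficient of $g^2\gamma^2$, which is free of $\mu$. So $G$ is a constant. At $\mu=1$ and $\gamma=0$, the state $\mathsf P$ can be entered only from $\mathsf R$, and each entry carries the factor $1-g$. The coefficient of $\beta^2$ is then divisible by $(1-g)^2$. It equals $g(1-g)G$, so $G=0$, a contradiction. \done

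For case (ii) of Theorem \ref{thm:nec}, we use a second family. Let $H$ denote the history of the pair through date $t$. Given $H$, the next values are independent, with
\begin{equation}\label{fam2}
P\{x_{t+1}=1\mid H\}=\sigma(H),\qquad P\{y_{t+1}=0\mid H\}=\beta_{x_t},\qquad\beta_0=\beta,\quad\beta_1=\gamma.
\end{equation}
The numbers $\sigma(H)$ are free parameters, and again $\Delta=\beta-\gamma$.

\begin{lemma}\label{lem:feed}
Fix $T$ and an initial state. Let $f$ be a linear combination of the probabilities of the paths with $T$ transitions under (\ref{fam2}). If $\Delta^2$ divides $f$, then $f=0$.
\end{lemma}

\pf Write $f=\E\varphi$ for a function $\varphi$ of the path. We show by backward induction on $t$ that, for each history $H$ through $t$, the polynomial $\E[\varphi\mid H]$ is an affine function of $\beta_{x_t}$ alone. At $t=T$ it is a constant.

Suppose that the claim holds at $t+1$. Fix $H$ through $t$, and by symmetry take $x_t=0$. Let $U_x=\E[\varphi\mid H,x_{t+1}=x]$. By the induction hypothesis, $U_0$ depends on $\beta$ alone. Likewise, $U_1$ depends on $(\beta,\gamma)$ alone and is affine in each of them separately.

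Set the earlier values of $\sigma$ to zero or one, so that the sender follows its path in $H$ with certainty. Changing $\sigma(H)$ from zero to one then changes $f$ by $U_1-U_0$ times a product of factors from $\{\beta,1-\beta,\gamma,1-\gamma\}$. None of these factors is divisible by $\Delta$, so $\Delta^2$ divides $U_1-U_0$. This difference has degree at most one in $\gamma$, so it is zero. The common value $U_0=U_1$ equals $\E[\varphi\mid H]$ and is an affine function of $\beta$ alone. This completes the induction.

At $t=0$, we find that $f$ depends on only one of $\beta$ and $\gamma$. Since $\Delta$ divides $f$, we have $f=0$. \done

\noindent\textbf{Proof of Theorem \ref{thm:nec}:} In case (i), it suffices to take $T=4$, and we use (\ref{fam}). In case (ii), we use (\ref{fam2}). Let $x_0$ and $y_0$ be independent Bernoulli variables with free parameters, and let all parameters range over $(0,1)$. Let $\mathcal C_0$ and $\mathcal C_1$ be the convex hulls of the path laws with $\Delta=0$ and with $\Delta\ne0$.

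Suppose that these sets are disjoint. Two disjoint nonempty convex sets in a Euclidean space can be separated by a hyperplane that does not contain both (Rockafellar, 1970, Theorem 11.3). Probabilities sum to one, so we can absorb the constant of the hyperplane. There is thus a function $\varphi$ of the path such that $\E\varphi\le0$ when $\Delta=0$, $\E\varphi\ge0$ when $\Delta\ne0$, and $\E\varphi$ is not identically zero.

By continuity, $\E\varphi$ is nonnegative on the closed parameter cube and is zero when $\Delta=0$. In particular, this holds for $f=\E[\varphi\mid x_0,y_0]$ at each initial state. Since $f$ vanishes when $\Delta=0$, we can write $f=\Delta f_1$ for a polynomial $f_1$. Since $f\ge0$ for both signs of $\Delta$, the polynomial $f_1$ also vanishes when $\Delta=0$. So $\Delta^2$ divides $f$. By Lemma \ref{lem:four} or Lemma \ref{lem:feed}, $f=0$ at every initial state. Hence $\E\varphi$ is identically zero, a contradiction.

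Some path law is therefore both a finite mixture of inactive pairs and a finite mixture of active pairs. Draw the parameters of the given pairs independently from the first mixture, or independently from the second. In both cases, let the outcomes of all other units be independent fair coin tosses. The two resulting laws of the panel coincide. \done

\noindent\textbf{Proof of Theorem \ref{thm:fwer}:} Condition on $\Sk$. If $H_{0,E}$ is true, then $\theta_e=0$ on $E\cap\M$. By Theorem \ref{thm:law}, $A_E$ is a sum of $M_E$ independent indicators, each with mean at most $(1+\tau_E)/2$. Thus $P\{\hat p_E\le x\mid\Sk\}\le x$ for $x\in[0,1]$. The $p$-values of disjoint sets are conditionally independent.

Suppose that $m_0\ge1$ hypotheses are true. If the first rejection of a true hypothesis occurs at step $h$, then $m-h+1\ge m_0$. The smallest $p$-value among the true hypotheses is then at most $1-(1-\alpha)^{1/m_0}$. This event has conditional probability at most $\alpha$. \done

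\noindent\textbf{Proof of Theorem \ref{thm:power}:} (i) For large $C$, the hypothesis implies $\delta_E^2\ge384\,r\omega\,\eta^{-12r-8}$. Since $\delta_E^2\le\eta^{-2}$, this gives $5r\omega<1$. Hence $5r_e\omega\le\tau_E\le5r\omega$ for $e\in E$. Define
\[
X=\sum_{e\in E}\big(Z_e-\tau_E|Z_e|\big)=2A_E-(1+\tau_E)M_E.
\]
When $X>0$, Hoeffding's inequality gives $\hat p_E\le\exp(-X^2/(2M_E))$. So $\hat p_E\le\alpha$ whenever $X\ge\sqrt{2|E|\log(1/\alpha)}$.

We have $4\omega+2\tau_E\le12r\omega$. Also, either $\omega=0$ or $r_e$ is constant on $E$. Summing the bound of Lemma \ref{lem:mom} therefore gives
\[
\E X\ge\tfrac18\,|E|\,J^{-5r}\eta^{6r+8}\delta_E^2.
\]

To bound the variance, generate each $y_{k,t}$ from $y_{F(k),t-1}$ and an independent uniform variable, and each $y_{k,0}$ from its own uniform variable. Measure distance in the union of the networks, ignoring directions. This graph has degrees at most $r-1$. The variable $Z_e$ depends on the histories of units within distance 3 of the receiver. It thus depends only on the uniform variables of units within distance 8. Two terms of $X$ are independent if their receivers are more than 16 apart. A ball of radius 16 has at most $r^{16}$ units, each receiving fewer than $r$ links. Hence $\mathrm{Var}(X)\le4r^{17}|E|$. By Chebyshev's inequality, the power is at least $1-\epsilon$ once
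\[
\tfrac18\sqrt{|E|}\,J^{-5r}\eta^{6r+8}\delta_E^2\ge\sqrt{2\log(1/\alpha)}+2\sqrt{r^{17}/\epsilon}.
\]
This follows from the hypothesis for a suitable $C$.\medskip

(ii) We use the standard method of random signs; see Ingster and Suslina (2003). Code the outcomes as $\pm1$. Let $P_0$ be the null model in which all outcomes are independent fair signs. Let $I$ be the set of receivers in $E$, so that $|E|/r\le|I|\le|E|$. For each $i\in I$, choose one link $(j(i)\to i)\in E$ and let
\[
p_i(y_{i,t}\mid y_{F(i),t-1})=1+s_i\,\zeta\,y_{i,t}\,y_{j(i),t-1},\qquad\zeta^2=\frac\kappa{T\sqrt{|E|}},
\]
where the $s_i$ are independent fair signs. All other outcomes remain independent fair signs. Since $\zeta\le1/2$, Assumption \ref{as:bounds} holds with $\eta=1/2$. Each chosen link has $\delta_e^2=2\zeta^2$, so $\delta_E^2\ge2\zeta^2/r$.

Under $P_0$, the products $y_{i,t}y_{j(i),t-1}$, for $i\in I$ and $1\le t\le T$, are independent fair signs, as conditioning on the past shows. The likelihood ratio $\Lambda$ of the mixture over $(s_i)$ therefore satisfies
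\[
\E_0\Lambda^2=\left(\frac{(1+\zeta^2)^T+(1-\zeta^2)^T}2\right)^{|I|}\le\cosh(T\zeta^2)^{|I|}\le e^{\kappa^2/2}\le1+\kappa^2.
\]
The total variation distance between the mixture and $P_0$ is at most $\frac12(\E_0\Lambda^2-1)^{1/2}\le\kappa/2$. So the power is at most $\alpha+\kappa/2$ for some choice of signs.\medskip

(iii) For $i\in I$, now let
\[
p_i(y_{i,t}\mid y_{F(i),t-1})=1+\tfrac12\,y_{i,t}\,s_i(y_{N(i),t-1}),
\]
where all values of all the functions $s_i$ are independent fair signs. Consider a path along which no $i\in I$ sees the same configuration $y_{N(i),t-1}$ twice. Each sign then appears at most once in the likelihood, so the mixture and $P_0$ give the path the same probability. Their total variation distance is thus at most the $P_0$-probability of a repetition, which is at most $|E|T^22^{-D}$.

For $e=(j\to i)\in E$, there are $2^{|N(i)|-1}$ pairs of configurations that differ only at $j$. The quantity $\delta_e^2$ is half the fraction of these pairs on which $s_i$ takes two different values. It has mean $1/4$ and variance at most $2^{-D}/8$, and so does the average $\delta_E^2$. By Chebyshev's inequality, $\delta_E^2<1/8$ with probability at most $8\cdot2^{-D}$. The average power under the mixture is at most $\alpha+|E|T^22^{-D}$. Hence some alternative with $\delta_E^2\ge1/8$ has power at most $\alpha+(8+|E|T^2)2^{-D}$. $\blacksquare$

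\end{document}
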